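\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\overline{\mathbb{E}}}
\newcommand{\bP}{\overline{\mathbb{P}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A Berry--Esseen Theorem for the Circular Law of Random Markov Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the $n\times n$ Markov matrix obtained by normalizing the rows of an array of i.i.d.\ nonnegative weights with mean $1$ and finite positive variance $\sigma^2$. Bordenave, Caputo and Chafa\"{\i} proved that the spectrum of $\sqrt nM$ equidistributes on the disc of radius $\sigma$ when the weights have a bounded density. We obtain the speed of this convergence, without any density assumption. If the weights have a finite third moment, then the expected Wasserstein distance to the circular law is of exact order $n^{-1/2}$, with no logarithmic factor. Under the sole assumption of finite variance, it is bounded by a truncated third moment, and this bound is sharp for regularly varying tails of index in $[2,3)$.
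\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

For an $n\times n$ complex matrix $A$, let $\lambda_1(A),\ldots,\lambda_n(A)$ be its eigenvalues, listed by nonincreasing modulus, let $s_n(A)$ be its smallest singular value, and set
\[
\mu_A:=\frac1n\sum_{k=1}^n\delta_{\lambda_k(A)}.
\]
We write $\cU_\sigma$ for the uniform law on $\{z\in\C:|z|\leq\sigma\}$. The \emph{Wasserstein distance} between two probability measures on $\C$ is
\[
W_1(\mu,\mu'):=\sup\Big\{\int g\,d\mu-\int g\,d\mu' : g\text{ is $1$-Lipschitz}\Big\}.
\]
A measure with $n$ atoms is at distance at least of order $n^{-1/2}$ from $\cU_\sigma$. No circular law can therefore hold at a faster rate.

For matrices with i.i.d.\ entries of finite variance, the circular law is due in its final form to Tao and Vu \cite{TV}. The rate $n^{-1/2}$ is known for the complex Ginibre ensemble, whose eigenvalues form a determinantal process. It was obtained by Prod'homme \cite{Pr} and Jalowy \cite{Ja}, after the bounds of \cite{MM,CHM}. For general i.i.d.\ entries, the best Wasserstein bound known to us is $n^{-1/2+\varepsilon}$, under the assumption that all moments are finite \cite{Ja}. See \cite{GJ} for the Kolmogorov distance.

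\subsection{The Markov model and main results}

Let $(X_{ij})_{i,j\geq1}$ be i.i.d.\ nonnegative random variables with mean $1$ and variance $0<\sigma^2<\infty$. Define the $n\times n$ Markov matrix $M$ by
\[
M_{ij}:=X_{ij}/\rho_i,\qquad \rho_i:=X_{i1}+\cdots+X_{in},
\]
with $M_{ij}:=\delta_{ij}$ if $\rho_i=0$. Fixing the mean is harmless, since $M$ is invariant under scaling of the weights. We put $\xi_{ij}:=(X_{ij}-1)/\sigma$ and $\xi:=\xi_{11}$. The letters $C,c$ denote positive constants which depend only on the law of $X_{11}$, and $n\gg1$ stands for all sufficiently large $n$.

The main theorem of Bordenave, Caputo and Chafa\"{\i} \cite{BCC} is that $\mu_{\sqrt nM}\to\cU_\sigma$ weakly almost surely (a.s.) if $X_{11}$ has a bounded density. Their proof gives no rate, and they ask whether the density is needed. Circular laws, again without rate, were later proved for other models with dependent entries \cite{NV,Ng,ACW}, and recently for self-normalized rows with a bounded density \cite{HL}. Our first result is a quantitative circular law which holds for all weights of finite variance, including discrete ones.

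\begin{thm}[Berry--Esseen bound]\label{th:upper}
For $n\gg1$,
\[
\E\,W_1(\mu_{\sqrt nM},\cU_\sigma)\leq C\,\E\Big[\xi^2\min\Big(1,\frac{|\xi|}{\sqrt n}\Big)\Big].
\]
The right hand side tends to $0$. It is $O(n^{-\delta/2})$ if $\E X_{11}^{2+\delta}<\infty$ with $0<\delta\leq1$. In particular, it is $O(n^{-1/2})$ if $\E X_{11}^3<\infty$.
\end{thm}

The same truncated moment appears in Osipov's form of the Berry--Esseen theorem, see \cite{Pe}. Our second result shows that the rates and the moment exponents cannot be improved.

\begin{thm}[Lower bound]\label{th:lower}
For $n\gg1$,
\[
\E\,W_1(\mu_{\sqrt nM},\cU_\sigma)\geq c\Big(\frac1{\sqrt n}+\E\big[\xi^2\one_{\{\xi>6\sqrt n\}}\big]\Big).
\]
\end{thm}

The exact order is thus $n^{-1/2}$ under a third moment. Conversely, this rate forces $\P(X_{11}>x)=O(x^{-3})$. If $\P(X_{11}>x)$ is regularly varying with exponent $-a$, where $2\leq a<3$, then by Karamata's theorem both bounds are of order $\E[\xi^2\one_{\{\xi>\sqrt n\}}]$.

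The following estimate takes the place of the density assumption.

\begin{thm}[Smallest singular value]\label{th:sn}
For all $a,r>0$ there exists $b>0$ such that for $n\gg1$,
\[
\int_{|z|\leq r}\P\big(s_n(\sqrt nM-z)\leq e^{-b\log^2n}\big)\,dz\leq n^{-a}.
\]
\end{thm}

As a by-product, the a.s.\ convergence of \cite{BCC} holds for all weights of finite positive variance. Indeed, \cite[sec.~4]{BCC} uses the density only to get that, for almost all $z$, a.s.\ $n^{-0.01}\log^+(1/s_n(\sqrt nM-z))\to0$. This follows from theorem \ref{th:sn} with $a=2$ and the Borel--Cantelli lemma.

Theorems \ref{th:upper}, \ref{th:lower} and \ref{th:sn} are proved in sections \ref{se:upper}, \ref{se:lower} and \ref{se:sn}. The proofs rely on the lemmas of appendices \ref{se:second} and \ref{se:add}.

\subsection{Discussion and open questions}

We reveal the rows in a random order and follow the conditional second moment of the characteristic polynomial. The comparison of a log-determinant with its second moment was recently used by Han and Song \cite{HS} to prove circular laws with a variance profile. Here such a comparison loses at least a logarithm, because the step at which $m$ rows remain costs about $1/m$. We estimate instead the \emph{gradient} in $z$ of each step. The key point, lemma \ref{le:row}, is that these gradients are controlled by the curvature of the conditional second moment. The integral of this curvature is at most $\pi n$ for deterministic reasons. No local law is used.

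The control of transport distances by potentials goes back at least to Sodin and Tsirelson \cite{ST}. Theorem \ref{th:sn} rests on Odlyzko's counting argument \cite{Od}, applied at several nearby shifts at once. Discarding a small set of shifts also appears in the work of Bai and Hu \cite{BH} on independent entries. Lemma \ref{le:ball} adapts the compressible vector argument of Rudelson and Vershynin \cite{RV}, with the random rounding of Livshyts \cite{Li}.

Our two bounds do not match for every law of infinite third moment. For instance, they differ by a factor $\log n$ when $\P(X_{11}>x)\sim x^{-3}$. We expect the exact order to be $n^{-1/2}+\E[\xi^2\min(1,\xi^2/n)]$ in all cases, but we do not prove this. One may also ask whether $\sqrt n\,W_1(\mu_{\sqrt nM},\cU_\sigma)$ converges under a third moment.

\section{Proof of theorem \ref{th:upper}}\label{se:upper}

The rows $X_i,\xi_i$ and the canonical basis vectors $e_i$ are row vectors. Let $\one$ be the column of ones and let $\Pi:=I-n^{-1}\one\one^\top$. For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms. For vectors, $\|\cdot\|$ is the Euclidean norm. We write $\partial=\partial/\partial z$, and $\D$ for the unit disc. Set
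\[
\kappa:=\max\big(1,\E[\xi^2\min(|\xi|,\sqrt n)]\big),\qquad
\cL(\beta):=\E[\xi^2\min(1,\beta\xi^2)].
\]
Then $1\leq\kappa\leq\sqrt n$, and
\begin{equation}\label{eq:L}
\cL(\beta)\geq c\beta\ \text{ for }\beta\leq5,\qquad
\cL(\beta)\leq\kappa\sqrt\beta\ \text{ for }\beta\geq1/n.
\end{equation}
Let $\alpha:=(1+\sigma^2/n)^{1/2}$, $A:=\alpha\sigma^{-1}\sqrt nM$ and $\lambda_k:=\lambda_k(A)$, with $\lambda_1=\alpha\sqrt n/\sigma$. Since $\alpha=1+O(1/n)$, it suffices to prove that $\E W_1(\mu_A,\cU_1)\leq C\kappa/\sqrt n$.

Put $x_i:=\rho_i/(n\alpha)$ and $H:=\mathrm{diag}(x_i)(A-z)$. The rows of $H$ are independent and equal to
\begin{equation}\label{eq:rows}
h_i=\frac{X_i}{\sigma\sqrt n}-zx_ie_i=x_ia_i+\frac{\xi_i\Pi}{\sqrt n},
\qquad a_i:=\frac{\alpha}{\sigma\sqrt n}\one^\top-ze_i.
\end{equation}
Note that $\E x_i^2=1$ and $\E[x_i\xi_i\Pi]=0$.

Let $\cE:=\{\min_i\rho_i\geq n/2\}$ and $\tau:=\sum_i\log x_i^2$. The weights are nonnegative, so Chernoff's bound gives $\P(\cE^c)\leq ne^{-cn}$. Since $W_1(\mu_A,\cU_1)\leq C\sqrt n$, the event $\cE^c$ is negligible. The inequality $|\log y-(y-1)|\leq C(y-1)^2$ for $y\geq1/2$ gives $\E[\one_\cE|\tau|]\leq C$.

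\subsection{Revealing the rows}

For $S\subset[n]:=\{1,\ldots,n\}$, let
\[
Z_S(z):=\E\big[\,|\det H|^2\mid X_l,\ l\notin S\big].
\]
Appendix \ref{se:second} attaches to $Z_S$ the curvature $\omega_S=\partial\bar\partial\log Z_S$, a probability measure $\pi_S$ on the subsets of $S$, and the number $\bar s_S=1+\sum_J|J|\pi_S(J)$.

Let $[n]=S_n\supset\cdots\supset S_0=\emptyset$ be obtained by removing the indices in a uniform random order, independent of the weights. We write $Z_m,\omega_m,\pi_m,\bar s_m$ for the objects attached to $S_m$, and $R_m:=Z_{m-1}/Z_m$. If a row $X_l$ with $l\notin S_m$ vanishes, which does not happen on $\cE$, we set $R_m:=1$, $\omega_m:=0$ and $\bar s_m:=m+1$.

Let $\bE$ and $\bP$ include an average over an independent uniform point $z\in\D$. Let $\E_m$ be the conditional expectation given $z$, the sets $S_n,\ldots,S_m$, and the rows outside $S_m$. By \eqref{eq:area},
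\begin{equation}\label{eq:omega}
\bE\,\omega_m\leq n.
\end{equation}
Let $c_0:=1/32$, and let $\chi$ be the $C^1$ function on $[0,\infty)$ which equals $\log$ on $[c_0,\infty)$ and is affine on $[0,c_0]$. On $\cE$,
\begin{equation}\label{eq:split}
\log|\det H|^2=\log Z_n+\Phi_1-\Phi_2,
\end{equation}
where
\[
\Phi_1:=\sum_{m=1}^n\chi(R_m),\qquad
\Phi_2:=\sum_{m=1}^n(\chi(R_m)-\log R_m)\geq0.
\]
The main part of the proof consists in showing that
\begin{equation}\label{eq:main}
\bE|\Phi_1|+\bE|\partial\Phi_1|\leq C\kappa\sqrt n,
\qquad \bE[\one_\cE\Phi_2]\leq C\kappa^2.
\end{equation}

\subsection{One step}

Condition as in $\E_m$, and also on the index $i\in S_m\setminus S_{m-1}$, which is uniform in $S_m$. We use the notation of lemma \ref{le:row}, with $R=R_m$, $\bar s=\bar s_m$ and $\cL_i:=\cL(\beta_i)$.

Let $\varphi(y):=\min(y^2,|y|)$. By \eqref{eq:size} and lemma \ref{le:quad},
\begin{equation}\label{eq:phi}
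\E\varphi(R-1)\leq C(\beta_i+\bar s\beta_i\cL_i)\leq C\kappa\sqrt{\beta_i}.
\end{equation}
We have $\E R=1$ and
\[
|\chi(R)-R+1|+\chi(R)^2+(\chi'(R)-1)^2\leq C\varphi(R-1).
\]
Averaging over $i$ and using $\sum_i\beta_i\leq3$, we obtain
\begin{equation}\label{eq:value}
|\E_m\chi(R_m)|+\E_m\chi(R_m)^2\leq C\kappa/\sqrt m.
\end{equation}
By orthogonality of martingale increments, this gives the bound on $\bE|\Phi_1|$ in \eqref{eq:main}.

For the gradient, define
\[
\gamma_m:=\min\Big(1,\frac{\sqrt m}{\bar s_m}\Big)\geq\frac1{\bar s_m},\qquad
\Lambda_m:=\sup_{1/m\leq\beta\leq5/\bar s_m}\frac{\cL(\beta)}{\sqrt\beta}\leq\min(\kappa,\sqrt m).
\]
Apply lemma \ref{le:quad} to $\partial G_i$ with $\beta=\beta_i$, and add the linear term $\xi_i\partial g_i$ to the first part. By \eqref{eq:deriv}, we get $\partial R=U+U'$, where $U$ is centered, $\E|U'|\leq 2t_i\cL_i$, and
\begin{equation}\label{eq:U}
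\E|U|^2\leq Ct_i^2\Big(\frac{\cL_i}{\beta_i}\min\Big(\sqrt{\beta_i},\frac1{\bar s}\Big)+\bar s^{-3/4}\Big)\leq Ct_i^2\kappa\gamma_m^{3/4}.
\end{equation}
Write $\partial\chi(R_m)=D_m+D_m'$, with $D_m:=U$ and $D'_m:=(\chi'(R)-1)U+\chi'(R)U'$.

We estimate $D'_m$ by the Cauchy--Schwarz inequality and \eqref{eq:phi}. The term $\bar s\beta_i\cL_i$ is paired with the first bound in \eqref{eq:U}, and the term $\beta_i$ with the second. Since $\cL_i\leq\kappa\sqrt{5/\bar s}$, this gives
\[
\E|D'_m|\leq Ct_i\big(\cL_i+\sqrt{\beta_i\cL_i}\,\bar s^{1/8}+\sqrt{\kappa\beta_i}\,\gamma_m^{3/8}\big)
\leq Ct_i\sqrt{\beta_i}\big(\Lambda_m+\sqrt\kappa\,\gamma_m^{1/8}\big).
\]
Now average over $i$, using $\sum_it_i^2\leq C\omega_m$. We obtain $\E_mD_m=0$ and
\begin{equation}\label{eq:step}
\E_m|D_m|^2\leq\frac{C\kappa}{m}\,\omega_m\gamma_m^{3/4},\qquad
\E_m|D'_m|\leq\frac{C\sqrt{\omega_m}}{m}\big(\Lambda_m+\sqrt\kappa\,\gamma_m^{1/8}\big).
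\end{equation}

\subsection{Small ratios}

We have $0\leq\chi(R)-\log R\leq\log^+(c_0/R)$. On $\cE$, lemma \ref{le:ratio} gives $1/R_m\leq Cn^3s_n(A-z)^{-2}$. Moreover $1/s_n(A-z)\leq(Cn)^{n-1}/|\det(A-z)|$, so that deterministically
\[
\int_\D\big(\log^+(1/s_n(A-z))\big)^2\,dz\leq Cn^3.
\]
Let $L:=C\log^2n$ with $C$ large enough. Theorem \ref{th:sn} and the Cauchy--Schwarz inequality give
\[
\bE\big[\one_\cE(\log^+(c_0/R_m)-L)^+\big]\leq n^{-2}.
\]
It remains to bound $\int_0^L\P(R\leq c_0e^{-t})\,dt$, under the conditioning of the previous subsection.

By lemma \ref{le:tail}, the integrand is at most $C\kappa\beta_i^{3/2}$. If $m\leq n/2$, then by lemma \ref{le:ball} it is also at most $C(e^{-t/4}+n^{-1/2})$, outside an event of probability $Ce^{-cn}$. Using $\min(p,p')\leq p^{4/5}p'^{1/5}$, the integral is then at most $C\kappa\beta_i^{6/5}$. Since $\sum_i\beta_i^{6/5}\leq C\gamma_m^{1/5}$, we conclude that
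\begin{equation}\label{eq:small}
\bE\big[\one_\cE(\chi(R_m)-\log R_m)\big]\leq
\frac{C\kappa}{m}\big(1+L\one_{\{m>n/2\}}\big)\,\bE\gamma_m^{1/5}+\frac C{n^2}.
\end{equation}

\subsection{Lower bound on $\bar s_m$}

To sum these estimates without losing a logarithm, we show that $\bar s_m$ is typically of order $m$. Let $m_k:=\lfloor n2^{-k}\rfloor$. For $0\leq k\leq\log_2n$, the $k$-th \emph{block} is the set of $m$ such that $m_{k+1}<m\leq m_k$. Set
\[
f_k:=\min_{m_{k+1}<m\leq m_k}\bar s_m/m_k,\qquad y_k:=\min(1,\kappa^2/m_k).
\]
We claim that for all $t>0$,
\begin{equation}\label{eq:f}
\bP(f_k\leq t)\leq C(t+y_k^{1/8}).
\end{equation}

We may assume that $m_k>\kappa^2$, so that $m_{k+1}\geq m_k/3$. Write $N_m:=\bar s_m-1$ and $S':=S_{m_{k+1}}$. For $m_{k+1}\leq m\leq m_k$, define
\[
P_m(t):=\sum_J\pi_m(J)\,t^{|S'\setminus J|},\qquad
N':=\sum_J\pi_{m_k}(J)\,|J\cap S'|.
\]
Let $\theta:=y_k^{1/4}\leq1$. By \eqref{eq:expand}, $Z_mP_m(t)$ is the conditional second moment of the determinant in which $a_l$ is replaced by $\sqrt t\,a_l$ for $l\in S'$. Hence, given $z$, the whole order and the (nonzero) rows outside $S_{m_k}$,
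\[
Y_m:=\frac{Z_mP_m(e^\theta)}{Z_{m_k}P_{m_k}(e^\theta)}
\]
is a nonnegative martingale started at $1$, as $m$ decreases. Doob's inequality gives $\E\max_m\log Y_m\leq1$.

By Jensen's inequality, $\log P_m(e^\theta)\geq\theta(m_{k+1}-N_m)$. By lemma \ref{le:concave} and $e^\theta-1\leq\theta+\theta^2$,
\[
\log P_{m_k}(e^\theta)\leq(\theta+\theta^2)(m_{k+1}-N').
\]
Therefore, on $\cE$,
\[
\theta(N'-N_m)\leq\log Y_m+\theta^2m_k+\log(Z_{m_k}/Z_m).
\]
The last term is $-\sum_{m<l\leq m_k}\log R_l$. From \eqref{eq:value}, Doob's $L^2$ inequality, and \eqref{eq:small} with $\gamma_m\leq1$, we get
\[
\bE\big[\one_\cE\max_m\log^+(Z_{m_k}/Z_m)\big]\leq C\kappa\sqrt{m_k}=C\theta^2m_k.
\]
Also, $N'$ is the sum of a uniform sample without replacement of $m_{k+1}$ out of $m_k$ numbers in $[0,1]$, whose total is $N_{m_k}$. Its variance is thus at most $m_k$. Consequently,
\[
\Delta_k:=\max_{m_{k+1}\leq m\leq m_k}\Big(\frac{N_{m_k}}{m_k}-\frac{N_m}{m_{k+1}}\Big)^+
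\quad\text{satisfies}\quad\bE[\one_\cE\Delta_k]\leq Cy_k^{1/4}.
\]
The same bound holds for the earlier blocks, and $\sum_{j\leq k}y_j^{1/4}\leq Cy_k^{1/4}$. By \eqref{eq:start},
\[
3f_k\geq1-|z|^2-\frac2n-\sum_{j\leq k}\Delta_j.
\]
Since $1-|z|^2$ is uniform on $[0,1]$, Markov's inequality at level $y_k^{1/8}$ yields \eqref{eq:f}.

\subsection{Summation}

Call an index $m$ of the $k$-th block \emph{good} if $\bar s_m>y_k^{1/8}m_k$. In that case $\gamma_m\leq y_k^{3/8}$. By \eqref{eq:f}, the block contains a bad index with probability at most $Cy_k^{1/8}$. In particular, $\bE\gamma_m^{1/5}\leq Cy_k^{c}$ for a small $c>0$.

Note that $\sum_ky_k^c\leq C\log(2\kappa)$ and $Ly_0^c\leq C\kappa$. Summing \eqref{eq:small} therefore gives the bound on $\Phi_2$ in \eqref{eq:main}.

Next, split the sum of the $D_m$ over the $k$-th block according to good and bad indices. Both parts are martingales. By \eqref{eq:omega} and \eqref{eq:step}, their second moments are at most $C\kappa ny_k^{9/32}$ and $C\kappa n$ respectively. The second part vanishes outside an event of probability $Cy_k^{1/8}$. By the Cauchy--Schwarz inequality,
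\[
\bE\Big|\sum_mD_m\Big|\leq C\sqrt{\kappa n}\sum_ky_k^{1/16}\leq C\kappa\sqrt n.
\]

Finally, for $m$ in the $k$-th block, the inequality $\min(1,y)\leq y^{3/4}$ gives
\[
\Lambda_m\leq Cf_k^{-1/4}\varepsilon_k,\qquad
\varepsilon_k:=\E\big[\xi^2\min(\sqrt{m_k},|\xi|^{3/2}m_k^{-1/4})\big].
\]
Summing the two geometric series on either side of $m_k=\xi^2$ shows that $\sum_k\varepsilon_k\leq C\kappa$. By \eqref{eq:f}, we have $\bE[f_k^{-1/2};f_k>y_k^{1/8}]\leq C$. On the complementary event we use $\Lambda_m\leq\min(\kappa,\sqrt m)$. Hence
\[
(\bE\Lambda_m^2)^{1/2}\leq C\varepsilon_k+C\min(\sqrt{m_k},\kappa y_k^{1/16}).
\]
Now \eqref{eq:omega}, \eqref{eq:step} and the Cauchy--Schwarz inequality give
\[
\sum_m\bE|D_m'|\leq C\sqrt n\sum_k\Big(\varepsilon_k+\min(\sqrt{m_k},\kappa y_k^{1/16})+\sqrt\kappa\,y_k^{c}\Big)\leq C\kappa\sqrt n.
\]
This completes the proof of \eqref{eq:main}.

\subsection{From the potential to the distance}

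The function $V(z):=\int\log|z-w|^2\,\cU_1(dw)$ equals $|z|^2-1$ on $\D$ and $\log|z|^2$ outside. Put
\[
\Psi(z):=\sum_{k\geq2}\log|z-\lambda_k|^2-(n-1)V(z).
\]
By \eqref{eq:start}, $Z_n=|\lambda_1-z|^2I(|z|^2)$, where
\begin{equation}\label{eq:I}
I(t):=\int_0^\infty e^{-s}\Big(t+\frac sn\Big)^{n-1}ds=e^{nt}\,\frac{n!}{n^n}\,\P(\mathrm{Gamma}(n)\geq nt).
\end{equation}
For $t\leq1$, the last probability lies in $[c,1]$. Stirling's formula and \eqref{eq:split} give, on $\cE$ and uniformly on $\D$,
\begin{equation}\label{eq:in}
\Psi=\tfrac12\log n-\tau+\Phi_1-\Phi_2+O(1).
\end{equation}

For $t=|z|^2>1$, we have $\E[\one_\cE e^{\Psi+\tau}]\leq t^{1-n}I(t)\leq t/(t-1)$. By Jensen's inequality,
\[
\E[\one_\cE\Psi(z)^+]\leq C+\log\frac t{t-1}.
\]
The mean of $\Psi$ on the circle of radius $r>1$ is $2\sum_{k\geq2}\log^+(|\lambda_k|/r)\geq0$. The mean of $|\Psi|$ on that circle is thus at most twice the mean of $\Psi^+$. Integrating over $r$, and separately taking $r=2$, we obtain
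\begin{equation}\label{eq:out}
\E\Big[\one_\cE\int_{1<|z|<5}|\Psi|\,dz\Big]\leq C,\qquad
\E\big[\one_\cE\,\#\{k:|\lambda_k|\geq3\}\big]\leq C.
\end{equation}

Let $g$ be $1$-Lipschitz with $g(0)=0$. Multiply it by a fixed smooth cutoff, equal to $1$ for $|z|\leq3$ and to $0$ for $|z|\geq4$. Then mollify at scale $h:=\kappa/\sqrt n\leq1$. The resulting function $g_h$ satisfies $|\nabla g_h|\leq C$ and $|\Delta g_h|\leq C/h$. Since $|\lambda_k|\leq C\sqrt n$ for all $k$,
\[
n\Big|\int g\,d(\mu_A-\cU_1)\Big|\leq Cnh+C\sqrt n\,\#\{k:|\lambda_k|\geq3\}+\frac1{4\pi}\Big|\int\Psi\,\Delta g_h\,dz\Big|.
\]
The function $\Phi_1$ is bounded, it is $C^1$ outside a finite set, and its gradient is a.s.\ integrable on $\D$. Green's formula and the trace inequality for $W^{1,1}(\D)$ give
\[
\Big|\int_\D\big(\tfrac12\log n+\Phi_1\big)\Delta g_h\,dz\Big|\leq C\log n+C\int_\D(|\Phi_1|+|\partial\Phi_1|)\,dz.
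\]
For the other terms of \eqref{eq:in}, and outside $\D$, we use $|\Delta g_h|\leq C/h$. All these bounds are uniform in $g$. By \eqref{eq:main} and \eqref{eq:out},
\[
n\,\E[\one_\cE W_1(\mu_A,\cU_1)]\leq C\big(nh+\kappa\sqrt n+\kappa^2/h\big)\leq C\kappa\sqrt n,
\]
which proves the theorem.

\section{Proof of theorem \ref{th:lower}}\label{se:lower}

We keep the notation of section \ref{se:upper}. Testing against the distance to the spectrum gives $W_1(\mu_{\sqrt nM},\cU_\sigma)\geq c/\sqrt n$. It is therefore enough to prove that
\begin{equation}\label{eq:low}
\E W_1(\mu_A,\cU_1)\geq c\,\E[\xi^2\one_{\{\xi>6\sqrt n\}}]-C/\sqrt n.
\end{equation}

Let $v_i:=\|\xi_i\Pi\|^2/(n-1)$ be the sample variance of $\xi_i$, and let $\varepsilon:=\E(v_1-8)^+$. We have $\E v_1=1$ and $v_1\to1$ in $L^1$, so that $\varepsilon\leq1/4$ for $n\gg1$.

Let $\mathcal G$ be the $\sigma$-field generated by the unordered values of each row. Given $\mathcal G$, the rows are independent, the $x_i$ are known, and $\xi_i\Pi$ is centered with covariance $v_i\Pi$. We apply \eqref{eq:expand} with $S=[n]$, for which $\|\psi_J\|$ depends only on $|J|$. Put
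\[
\hat v:=\max\Big(\frac34,\frac1n\sum_i\min(v_i,8)\Big).
\]
Maclaurin's inequality for the numbers $\min(v_i,8)$ gives
\[
\E\big[|\det H|^2\mid\mathcal G\big]\leq|\lambda_1-z|^2\,\hat v^{n-1}I(|z|^2/\hat v)\prod_i\max(1,x_i^2)\max(1,v_i/8).
\]
Let $|z|^2\leq1/2$ and $\vartheta(v):=\log v+|z|^2/v$. By \eqref{eq:I} and Jensen's inequality, on $\cE$,
\[
\E[\Psi(z)\mid\mathcal G]\leq n(\vartheta(\hat v)-\vartheta(1))+\frac18\sum_i(v_i-8)^++\sum_i\log^+x_i^2-\tau+C\log n.
\]
The function $\vartheta$ is Lipschitz on $[3/4,8]$, and $\vartheta'\geq1/4$ on $[3/4,1]$. Moreover $\E|\hat v-(1-\varepsilon)|\leq C/\sqrt n$ and $\E\log^+x_i^2\leq C/\sqrt n$. Hence
\[
\E[\one_\cE\Psi(z)]\leq-n\varepsilon/8+C\sqrt n.
\]
Let $g(\lambda)$ be the average of $\log|\lambda-z|^2$ over $|z|^2\leq1/2$. This function is Lipschitz, and the average of $\Psi$ over the same disc equals $n\int g\,d(\mu_A-\cU_1)+O(\log n)$. Thus $\E W_1(\mu_A,\cU_1)\geq c\varepsilon-C/\sqrt n$.

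It remains to bound $\varepsilon$ from below. For each $j$, with probability at least $1/2$, the entries $\xi_{1l}$ with $l\neq j$ are all at most $6\sqrt n$ and have average at most $1$. If in addition $\xi_{1j}>6\sqrt n$, then
\[
v_1\geq(\xi_{1j}-1)^2/n\geq8+\xi_{1j}^2/(4n).
\]
These $n$ events are disjoint. Hence $\varepsilon\geq\frac18\E[\xi^2\one_{\{\xi>6\sqrt n\}}]$, and \eqref{eq:low} follows.

\section{Proof of theorem \ref{th:sn}}\label{se:sn}

This section does not use the previous ones. Here $A:=\sqrt nM$, so that $\|A\|\leq n$, and $\eta:=e^{-b\log^2n}$. The constants may depend on $a$ and $r$, but not on $b$.

Let $p(z):=\det(A-z)$, and let $w(z)$ be the last column of the adjugate of $A-z$. It depends only on the first $n-1$ rows, and $(A-z)w(z)=p(z)e_n^\top$. If $0<s_n(A-z)\leq\eta$, then some column of $(A-z)^{-1}$ has norm at least $1/(\eta\sqrt n)$. By symmetry, it suffices to show that the set
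\[
\mathcal Z:=\{z\in\C:|p(z)|<n\eta\|w(z)\|\}
\]
meets $\{|z|\leq r\}$ in a set of expected area at most $n^{-a-1}$.

Let $\ell:=\lceil C_1\log n\rceil$, $\delta:=n^{-a-3}$, and $z_j:=z+j\delta$ for $1\leq j\leq\ell$. On a horizontal line, $\mathcal Z$ is defined by a polynomial inequality of degree $2n$, and is a union of at most $n$ intervals. Hence the points $z\in\mathcal Z$ with $|z|\leq r$ for which some $z_j\notin\mathcal Z$ cover an area at most $2rn\ell\delta$. It is thus enough to prove that for each fixed $|z|\leq r$,
\begin{equation}\label{eq:all}
\P(z_1,\ldots,z_\ell\in\mathcal Z)\leq3n^{-a-2}.
\end{equation}

On this event, the unit vectors $v_j:=w(z_j)/\|w(z_j)\|$ satisfy $\|(A-z_j)v_j\|\leq n\eta$. We first check that they are linearly independent, in a quantitative way. For $P_j(x):=\prod_{k\neq j}(x-z_k)$, we have
\[
\|P_j(A)\|\leq(2n)^\ell,\qquad |P_j(z_j)|\geq\delta^\ell,\qquad
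\|P_j(A)v_k-P_j(z_k)v_k\|\leq\ell(2n)^\ell n\eta.
\]
Apply $P_j(A)$ to $\sum_ky_kv_k$, where $j$ is such that $|y_j|$ is maximal. If $b$ is large enough, we get
\begin{equation}\label{eq:indep}
\Big\|\sum_ky_kv_k\Big\|\geq e^{-C\log^2n}\sum_k|y_k|\qquad\text{for all }y\in\C^\ell.
\end{equation}

Condition on the first $n-1$ rows. We may assume that the $v_j$ are defined and satisfy \eqref{eq:indep}, since otherwise the event in \eqref{eq:all} is impossible. The space
\[
\mathcal V:=\Big\{\sum_ky_kv_k:\sum_ky_kz_k\,e_nv_k=0\Big\}
\]
is now fixed, and has dimension $d\geq\ell-1$. Outside an event of probability $2n^{-a-2}$, we have $0<\rho_n\leq n^{a+3}$. On the event in \eqref{eq:all}, the last coordinate of $\sum_ky_k(A-z_k)v_k$ then gives, for $b$ large enough and all $v\in\mathcal V$,
\[
|X_nv|\leq n^{a+4}\eta\, e^{C\log^2n}\|v\|\leq\|v\|/n.
\]

Take a basis of $\mathcal V$, and choose $d$ coordinates $j_1,\ldots,j_d$ giving a minor of maximal modulus. By Cramer's rule, $\mathcal V$ has a basis $b_1,\ldots,b_d$ which restricts to the identity on these coordinates and whose entries have modulus at most $1$. Given the other entries of $X_n$, the inequality $|X_nb_k|\leq n^{-1/2}$ confines $X_{nj_k}$ to an interval of length $2n^{-1/2}$. Since $X_{11}$ is not constant, these $d$ inequalities hold together with probability at most $(1-c)^{d}$, where $c$ depends only on the law of $X_{11}$. This gives \eqref{eq:all} if $C_1$ is chosen large enough.

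\appendix

\section{Conditional second moments}\label{se:second}

We use the notation \eqref{eq:rows}. Fix $S\subset[n]$ with $|S|=m\geq1$, and fix nonzero rows $X_l$ for $l\notin S$. Let $H_0$ be the matrix with rows $h_l$ for $l\notin S$ and $a_l$ for $l\in S$. Its determinant is a polynomial of degree $n$ in $z$, and we discard its roots.

Let $B$ be the $n\times m$ matrix formed by the columns $B_l$, $l\in S$, of $n^{-1/2}\Pi H_0^{-1}$. Then
\[
\det H=\det H_0\cdot\det\big(x_l\delta_{ll'}+\xi_lB_{l'}\big)_{l,l'\in S}.
\]
For $J\subset S$, let $\psi_J:=\det H_0\cdot\bigwedge_{l\in J}B_l$. By Jacobi's formula for the minors of an inverse, the coordinates of $\psi_J$ are polynomials in $z$ of degree at most $n$.

Expand the last determinant according to the set $J$ of rows in which $\xi_l$ is selected. The terms are orthogonal, because $\E[x_l\xi_l\Pi]=0$ and $B=\Pi B$. Suppose more generally that the independent pairs $(x_l,\xi_l\Pi)$ keep this orthogonality, but have second moments $t_l$ and $v_l\Pi$. The Cauchy--Binet formula then gives
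\begin{equation}\label{eq:expand}
\E|\det H|^2=\sum_{J\subset S}|J|!\,\|\psi_J\|^2\prod_{l\in J}v_l\prod_{l\in S\setminus J}t_l.
\end{equation}
In particular, with $\Gamma:=B^*B$,
\[
Z:=Z_S=\int_0^\infty e^{-s}F(s)\,ds,\qquad
F(s):=\sum_Js^{|J|}\|\psi_J\|^2=|\det H_0|^2\det(I+s\Gamma).
\]
We define
\[
\pi_S(J):=\frac{|J|!\,\|\psi_J\|^2}Z,\qquad
\nu(s):=\frac{e^{-s}F(s)}Z,\qquad
\omega=\omega_S:=\partial\bar\partial\log Z.
\]
We write $\av{\cdot}$ for the average with respect to the density $\nu$. Thus
\[
\bar s=\bar s_S:=\av s=1+\sum_J|J|\pi_S(J)\in[1,m+1].
\]
Integration by parts gives $\av{F''/F}\leq\av{F'/F}\leq1$.

The function $\log Z$ is subharmonic and is at most $2n\log|z|+O(1)$ at infinity. Hence
\begin{equation}\label{eq:area}
\omega_S\geq0\quad\text{and}\quad\int_\C\omega_S\,dz\leq\pi n.
\end{equation}
For $S=[n]$, we have $F(s)=\det(H_0^*H_0+s\Pi/n)$. In this case
\begin{equation}\label{eq:start}
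F(s)=|\lambda_1-z|^2\Big(|z|^2+\frac sn\Big)^{n-1},\qquad \bar s\geq n(1-|z|^2)-1,
\end{equation}
where the inequality follows from $\av{F'/F}\leq1$ and Jensen's inequality.

We need four classical facts on log-concave functions. In the last three, $\nu$ is any log-concave density on $[0,\infty)$, with mean $\bar s$.
\begin{itemize}
\item[(i)] Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem, see \cite{BL}).
\item[(ii)] $\av{s^2}\leq2\bar s^2$, see \cite{KPB}.
\item[(iii)] $\nu(s)\leq C/|s-\bar s|$. This follows from the standard bound $\nu(s)\leq C\varsigma^{-1}e^{-c|s-\bar s|/\varsigma}$, where $\varsigma^2$ is the variance.
\item[(iv)] If $v:=-(\log\nu)''>0$, then $\mathrm{Var}_\nu(g)\leq\av{|g'|^2/v}$ (the Brascamp--Lieb inequality \cite{BL}).
\end{itemize}

\begin{lem}[Generating function]\label{le:concave}
For $S'\subset S$ and $t>0$,
\[
\log\sum_J\pi_S(J)\,t^{|S'\setminus J|}\leq(t-1)\sum_J\pi_S(J)\,|S'\setminus J|.
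\]
\end{lem}

\begin{proof}
The sum on the left is proportional to $\int_0^\infty e^{-s}\det(D_t+s\Gamma)\,ds$, where $D_t$ is diagonal with entries $t$ on $S'$ and $1$ elsewhere. By (i), its logarithm is concave in $t$. It therefore lies below its tangent at $t=1$.
\end{proof}

\begin{lem}[Revealing one row]\label{le:row}
For $i\in S$, the ratio $Z_{S\setminus\{i\}}/Z_S$ is a polynomial
\[
1+\xi_ig_i+\xi_iG_i\xi_i^\top-\Tr G_i
\]
which is nonnegative for all $\xi_i\in\R^n$. Here $g_i\in\R^n$, the matrix $G_i$ is real and positive semidefinite, and both are bounded smooth functions of $z$. There exist numbers $\beta_i,t_i\geq0$ such that
\[
\frac1m\leq\beta_i\leq\frac5{\bar s},\qquad\sum_{i\in S}\beta_i\leq3,\qquad\sum_{i\in S}t_i^2\leq C\omega,
\]
and
\begin{gather}
\|G_i\|+\|g_i\|^2\leq C\beta_i,\qquad\Tr G_i\leq C\bar s\beta_i,\label{eq:size}\\
\|\partial G_i\|_1\leq t_i,\qquad
\|\partial G_i\|_2^2\leq t_i^2\min(\sqrt{\beta_i},1/\bar s),\qquad
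\|\partial g_i\|^2\leq t_i^2\,\bar s^{-3/4}.\label{eq:deriv}
\end{gather}
\end{lem}

\begin{proof}
\textbf{Formula for the ratio.}
Write $\xi\lrcorner$ for the bilinear contraction with $\xi$. Expanding in the rows of $S\setminus\{i\}$ only, we find
\begin{equation}\label{eq:contract}
Z_{S\setminus\{i\}}=\sum_{J\not\ni i}|J|!\,\|x_i\psi_J+\xi_i\lrcorner(B_i\wedge\psi_J)\|^2.
\end{equation}
For $s>0$, set
\[
K:=(I+s\Gamma)^{-1},\quad\Theta:=BKB^*,\quad p_i:=1-K_{ii},\quad c_i:=BKe_i^\top.
\]
Let $u:=\Tr\Theta=F'/F$ and $v:=\Tr\Theta^2=-u'=-(\log\nu)''$. We may assume that $\Gamma\neq0$, by discarding finitely many more values of $z$. The spectral theorem gives
\begin{equation}\label{eq:basic}
\begin{gathered}
\|\Theta\|\leq\min(1/s,u,\sqrt v),\qquad sv\leq u,\qquad
\|c_i\|^2\leq\min(p_i/s,\|\Theta\|),\\
\sum_ip_i=su,\qquad\sum_ip_i^2\leq s^2v.
\end{gathered}
\end{equation}
Put $\zeta:=x_ie_i+\xi_iB$, and replace $|J|!$ by $s^{|J|}$ in \eqref{eq:contract}. By the Cauchy--Binet formula, the result is $|\det H_0|^2$ times the coefficient of $t$ in $\det(I+s\Gamma-e_i^\top e_i+t\zeta^*\zeta)$. It thus equals $F(s)\big(p_i\,\zeta K\zeta^*+|\zeta Ke_i^\top|^2\big)$. Expanding and integrating against $e^{-s}$, we obtain
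\begin{equation}\label{eq:ratio}
Z_{S\setminus\{i\}}/Z=(1-q_i)x_i^2+x_i\,\xi_iy_i+\xi_iQ_i\xi_i^\top,
\end{equation}
where
\[
q_i:=\av{p_i},\qquad y_i:=\av{c_i+\bar c_i},\qquad Q_i:=\av{p_i\Theta+c_ic_i^*}.
\]
Since the ratio has mean $1$, we have $\Tr Q_i=q_i$. Also $\sum_iq_i=\av{su}=\bar s-1$.

\textbf{Size of the coefficients.}
Let $b_i:=\av{p_i/s}$. By \eqref{eq:basic},
\[
\|Q_i\|\leq2b_i,\qquad\|y_i\|^2\leq4b_i,\qquad\sum_ib_i=\av u\leq1.
\]
Let $w:=\|\Gamma\|$ and $F=(1+sw)F_1$, and let $\bar s_1$ be the mean of the log-concave density proportional to $e^{-s}F_1$. Then
\[
b_i\leq\Big\langle\frac w{1+sw}\Big\rangle=\frac w{1+w\bar s_1}\leq\frac1{\bar s_1}.
\]
By (ii), $\bar s\leq(\bar s_1+2w\bar s_1^2)/(1+w\bar s_1)\leq2\bar s_1$, so $b_i\leq2/\bar s$. The numbers
\[
\beta_i:=b_i+q_i/\bar s+1/m
\]
therefore satisfy $1/m\leq\beta_i\leq5/\bar s$ and $\sum_i\beta_i\leq3$.

\textbf{Curvature.}
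Let $T:=\partial\log Z$, $\tilde\psi_J:=\partial\psi_J-T\psi_J$ and $\tilde F(s):=\sum_Js^{|J|}\|\tilde\psi_J\|^2$. Let $T_s:=\partial\log F(s)$ and $e(s):=(\tilde F(s)/F(s))^{1/2}$. Direct differentiation gives
\begin{equation}\label{eq:curv}
\omega=\frac1Z\sum_J|J|!\,\|\tilde\psi_J\|^2=\av{e^2},\qquad
e(s)^2=\partial\bar\partial\log F(s)+|T_s-T|^2.
\end{equation}
Moreover $\partial\bar\partial\log F(s)=\|E\|_2^2$, where
\[
E:=\sqrt s\,\tilde K^{1/2}(\partial B)K^{1/2},\qquad\tilde K:=(I+sBB^*)^{-1}.
\]

\textbf{Derivatives at fixed $s$.}
Let $Y:=BK^{1/2}$, so that $YY^*=\Theta$. Since $B$ is holomorphic,
\begin{align*}
\partial K&=-\sqrt s\,Y^*EK^{1/2},&\partial(BK)&=s^{-1/2}\tilde K^{1/2}EK^{1/2},\\
\partial(KB^*)&=-\sqrt s\,Y^*EY^*,&\partial\Theta&=s^{-1/2}\tilde K^{1/2}EY^*.
\end{align*}
It follows that
\begin{gather*}
\sum_i|\partial p_i|^2\leq e^2,\qquad
\sum_i(\|\partial c_i\|^2+\|\partial\bar c_i\|^2)\leq2e^2/s,\\
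\|\partial\Theta\|_1\leq e\sqrt{u/s},\qquad\|\partial\Theta\|_2\leq e/s.
\end{gather*}
The derivatives in $s$ are $\partial_sp_i=\|c_i\|^2$, $\partial_s\Theta=-\Theta^2$ and $\partial_sc_i=-\Theta c_i$. In particular,
\[
\|\partial_s(p_i\Theta+c_ic_i^*)\|_r\leq4\,\frac{p_i}s\,\|\Theta\|_r\quad(r=1,2),\qquad
\sum_i\|\partial_sc_i\|^2\leq\frac vs.
\]
We consider the three families $\phi=(\phi_i)_{i\in S}$ in the table below. Each is measured by $|\phi|:=(\sum_i\|\phi_i\|^2)^{1/2}$, with the indicated norm, and comes with a weight $\mathsf w(s)$.
\[
\begin{array}{c|c|c}
\phi_i&\text{norm}&\mathsf w\\\hline
p_i\Theta+c_ic_i^*&\text{trace}&u+1/s\\
p_i\Theta+c_ic_i^*&\text{Hilbert--Schmidt}&\sqrt v+1/s\\
c_i+\bar c_i&\text{Euclidean}&1/\sqrt s
\end{array}
\]
In all three cases, the product rule and \eqref{eq:basic} give
\begin{equation}\label{eq:larges}
|\partial\phi|\leq C\,\mathsf w\,e,\qquad|\partial_s\phi|\leq C\,\mathsf w\sqrt v\qquad(s\geq1).
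\end{equation}
Since $u$ decreases and $su$ increases, they also give, for $s\leq1$,
\begin{equation}\label{eq:smalls}
|\partial\phi(s)|+e(s)|\phi(s)-\phi(1)|\leq C\,e(s)\,(1+u(1))\Big(u+\sqrt{(1+u)/s}\Big).
\end{equation}

\textbf{Averaging over $s$.}
We have $\partial\nu=(T_s-T)\nu$ and $\av{T_s-T}=0$. With $\hat\phi(s):=\phi(\max(s,1))$,
\[
\partial\av\phi=\av{\partial\phi}+\av{(T_s-T)(\phi-\hat\phi)}+\av{(T_s-T)\hat\phi}.
\]
For $s\leq1$, we have $\tilde F(s)\leq\omega Z$, hence $\nu e\leq(\omega F/Z)^{1/2}$. Moreover,
\[
\int_0^1u\sqrt F\,ds\leq2\sqrt{F(1)},\qquad
\int_0^1\sqrt{(F+F')/s}\,ds\leq2\sqrt{(1+u(1))F(1)}.
\]
Also $F(2)\geq2^{u(1)}F(1)$, by Jensen's inequality. By \eqref{eq:smalls}, the range $s\leq1$ therefore contributes at most $C\sqrt{\omega\nu(2)}$ to the first two terms.

For the range $s\geq1$ in the first term, we use \eqref{eq:larges}, \eqref{eq:curv} and the Cauchy--Schwarz inequality. The last term is a covariance. We test it against a linear form of norm one, and use (iv), \eqref{eq:larges} and $\av{|T_s-T|^2}\leq\omega$. Altogether,
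\begin{equation}\label{eq:avg}
|\partial\av\phi|^2\leq C\omega\big(\nu(2)+\av{\mathsf w^2\one_{s\geq1}}\big).
\end{equation}

Let us estimate the right hand side. Since $u^2=F''/F+v$, and $v\leq u$ for $s\geq1$, we have $\av{u^2\one_{s\geq1}}\leq2$. The density $\nu$ is a mixture of Gamma densities, so $\nu\leq1$. Together with (iii), this gives $\nu(s)\leq C/\bar s$ for $s\leq\max(2,\bar s/2)$. Hence
\[
\nu(2)+\av{s^{-2}\one_{s\geq1}}\leq C/\bar s,\qquad\av{s^{-1}\one_{s\geq1}}\leq C\bar s^{-3/4}.
\]
We also have $\av{v\one_{s\geq1}}\leq C/\bar s$, by splitting the range into three parts.
\begin{itemize}
\item For $s\geq\bar s/2$, use $v\leq2u/\bar s$ and $\av u\leq1$.
\item On the part of $[1,\bar s/2]$ where $u\leq2$, use $\nu\leq C/\bar s$ and $\int v=-\int u'\leq2$.
\item On the remaining interval, use $\nu v\leq\nu u\leq2(u-1)\nu=2\nu'$.
\end{itemize}
Thus \eqref{eq:avg} yields
\begin{equation}\label{eq:three}
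\sum_i\Big(\|\partial Q_i\|_1^2+\bar s\,\|\partial Q_i\|_2^2+\bar s^{3/4}\|\partial y_i\|^2\Big)\leq C\omega.
\end{equation}

\textbf{Conclusion.}
We need one more bound on $\partial Q_i$. For a $j$-vector $\psi$, the map $\xi\mapsto\xi\lrcorner\psi$ has operator norm at most $\|\psi\|$ and Hilbert--Schmidt norm $\sqrt j\,\|\psi\|$. Reading $Q_i$ from \eqref{eq:contract}, we get $q_i=\sum_{J\ni i}\pi_S(J)$ and
\[
\|\partial Q_i\|_2\leq\frac1Z\sum_{J\ni i}\frac{|J|!}{\sqrt{|J|}}\,\|\psi_J\|\,\|\tilde\psi_J\|
\leq\sqrt{q_i}\,\Big(\frac1Z\sum_{J\ni i}\frac{|J|!}{|J|}\,\|\tilde\psi_J\|^2\Big)^{1/2}.
\]
Since $q_i\leq\bar s\beta_i$, it follows that $\sum_i\|\partial Q_i\|_2^2/(\bar s\beta_i)\leq\omega$. Define, with $C$ large enough,
\[
t_i:=C\Big(\|\partial Q_i\|_1+\Big(\bar s+\frac1{\bar s\beta_i}\Big)^{1/2}\|\partial Q_i\|_2+\bar s^{3/8}\|\partial y_i\|\Big).
\]
By \eqref{eq:three}, $\sum_it_i^2\leq C\omega$. Note that $\bar s+1/(\bar s\beta_i)\geq\max(\bar s,\beta_i^{-1/2})$.

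Finally, substitute $x_i=(1+\xi_id)/\alpha$ in \eqref{eq:ratio}, where $d:=\sigma\one/n$. This gives
\[
g_i=\frac{y_i}\alpha+\frac{2(1-q_i)}{\alpha^2}\,d,\qquad
G_i=\operatorname{Re}Q_i+\frac{1-q_i}{\alpha^2}\,dd^\top+\frac{y_id^\top+dy_i^\top}{2\alpha}.
\]
We have $|\partial q_i|\leq\|\partial Q_i\|_1$ and $\|d\|^2=\sigma^2/n\leq C\min(\beta_i,1/\bar s)$. The bounds \eqref{eq:size} and \eqref{eq:deriv} follow. Nonnegativity comes from \eqref{eq:contract}, and it forces $G_i$ to be positive semidefinite.
\end{proof}

\begin{lem}[Deterministic bound]\label{le:ratio}
If $|z|\leq1$, $i\in S$ and $H$ is invertible, then
\[
Z_S\leq Cn^3\|H^{-1}\|^2Z_{S\setminus\{i\}}.
\]
\end{lem}

\begin{proof}
Let $w_l$ be the columns of $H^{-1}$, and let $h'_l$ be independent copies of the rows. Then
\[
Z_S=|\det H|^2\,\E'|\det(h'_lw_{l'})_{l,l'\in S}|^2,
\]
and the same formula holds for $S\setminus\{i\}$. Expand along the column $i$, and apply the Cauchy--Schwarz inequality to the $m$ terms. In the term of index $l$, the factor $h_l'w_i$ is independent of its cofactor, and $\E'|h'_lw_i|^2\leq C\|H^{-1}\|^2$.

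For $l=i$, the cofactor has second moment $Z_{S\setminus\{i\}}/|\det H|^2$. For $l\neq i$, it is, up to sign, the same determinant with $h'_i$ in place of $h'_l$. This costs a factor at most $Cn$. Indeed, $\E|h_lv|^2=|a_lv|^2+\|\Pi v\|^2/n$ and $|(a_i-a_l)v|\leq\sqrt2\,\|\Pi v\|$ for every $v$.
\end{proof}

\section{Additional lemmas}\label{se:add}

Recall that $\xi_1$ is a row of $n$ independent copies of $\xi$, and that $\varphi(y)=\min(y^2,|y|)$.

\begin{lem}[Quadratic forms]\label{le:quad}
Let $G$ be a complex $n\times n$ matrix and let $0<\beta\leq5$. Then $\xi_1G\xi_1^\top-\Tr G=U+U'$, where $U$ and $U'$ are centered and
\[
\E|U|^2\leq C\beta^{-1}\cL(\beta)\|G\|_2^2,\qquad\E|U'|\leq2\cL(\beta)\|G\|_1.
\]
If $G$ is positive semidefinite and $\|G\|\leq C\beta$, then $\E\varphi(\xi_1G\xi_1^\top-\Tr G)\leq C\cL(\beta)\Tr G$.
\end{lem}

\begin{proof}
Let $U'$ be the centered version of $\sum_jG_{jj}\xi_{1j}^2\one_{\{\beta\xi_{1j}^2>1\}}$. The bound on $U'$ follows from $\sum_j|G_{jj}|\leq\|G\|_1$. The off-diagonal part of $U$ has variance at most $2\|G\|_2^2$. Its diagonal part has variance at most $\E[\xi^4\one_{\{\beta\xi^2\leq1\}}]\|G\|_2^2$. With \eqref{eq:L}, this gives the bound on $U$. For the last claim, use $\varphi(U+U')\leq C(U^2+|U'|)$ and $\|G\|_2^2\leq\|G\|\Tr G$.
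\end{proof}

\begin{lem}[Lower tail]\label{le:tail}
Let $R=1+\xi_1g+\xi_1G\xi_1^\top-\Tr G$ be a real polynomial which is nonnegative on $\R^n$, with $G$ symmetric. If $\|G\|+\|g\|^2\leq C\beta$ and $\beta\leq5$, then
\[
\P(R\leq1/32)\leq C\beta\cL(\beta).
\]
\end{lem}

\begin{proof}
By \eqref{eq:L}, we may assume that $\beta$ is small. If $\Tr G\leq1/2$, then $R\geq1/2+\xi_1g$. Lemma \ref{le:quad} applied to $gg^\top$ gives $\P(|\xi_1g|\geq1/4)\leq C\beta\cL(\beta)$, as required.

Suppose that $\Tr G>1/2$. Choose $K$ such that $\P(|\xi|\leq K)\geq1/2$ and $\mathrm{Var}(\xi\mid|\xi|\leq K)\geq1/2$. Let $J:=\{j:|\xi_{1j}|\leq K\}$. By Hoeffding's inequality, $\Tr G_{JJ}\geq1/8$ outside an event of probability $e^{-c/\beta}$.

Condition on such a set $J$ and on the entries outside $J$. Then $R=r_0+\zeta g'+\zeta G_{JJ}\zeta^\top$, where $\zeta$ has independent, centered and bounded coordinates. Nonnegativity gives $r_0\geq0$ and $\|g'\|^2\leq4r_0\|G\|$. The conditional mean $\bar R$ of $R$ is at least $r_0+\frac12\Tr G_{JJ}\geq1/16$. Hence $\|g'\|^2+\|G_{JJ}\|_2^2\leq C\beta\bar R$.

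By expanding, the conditional fourth central moment of $R$ is at most $C(\|g'\|^2+\|G_{JJ}\|_2^2)^2\leq C\beta^2\bar R^2$. So $R\leq\bar R/2$ with probability at most $C\beta^2$, and $\beta^2\leq C\beta\cL(\beta)$ by \eqref{eq:L}.
\end{proof}

\begin{lem}[Small ball probability]\label{le:ball}
Fix $|z|\leq1$ and $S$ with $1\leq|S|\leq n/2$. With probability at least $1-Ce^{-cn}$, the rows outside $S$ are such that for all $i\in S$ and $t>0$,
\[
\P\big(Z_{S\setminus\{i\}}\leq tZ_S\mid X_l,\ l\notin S\big)\leq C(t^{1/4}+n^{-1/2}),
\]
provided that $Z_S\neq0$.
\end{lem}

\begin{proof}
By \eqref{eq:rows}, for $v\in\C^n$,
\begin{equation}\label{eq:form}
\sqrt n\,h_lv=\text{constant}+\xi_l(v-wv_l\one),\qquad w:=\frac{\sigma z}{\alpha\sqrt n}.
\end{equation}
Call a unit vector $v$ \emph{flat} if, for some $\zeta\in\C$, we have $|v_j-\zeta|\leq\delta/\sqrt n$ for all but $\delta n$ indices $j$. We first show that for a small constant $\delta$, with probability at least $1-Ce^{-cn}$, no flat vector is annihilated by all the rows $h_l$, $l\notin S$.

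Fix $y\in\C^n$ with $\|y\|\geq1/2$. For all but $4\sigma^2$ indices $l$, we have $\|y-wy_l\one\|\geq\|y\|/2$. Symmetrization and Khintchine's inequality give $\E|\zeta'+\xi_la|\geq c(|\zeta'|+\|a\|)$ for all $\zeta'\in\C$ and $a\in\C^n$. Also $\E\|h_l\|^2\leq C$. By the Paley--Zygmund and Markov inequalities, for each such $l$ and a constant $c_1>0$,
\[
\P\big(|h_ly|\geq c_1/\sqrt n\text{ and }\|h_l\|\leq1/c_1\big)\geq c_1.
\]
Let $\mathcal R:=\{l\notin S:\|h_l\|\leq1/c_1\}$. Chernoff's bound gives a constant $c_2>0$ such that
\begin{equation}\label{eq:net}
\P\Big(\sum_{l\in\mathcal R}|h_ly|^2\leq c_2\Big)\leq e^{-c_2n}.
\end{equation}

Now let $v$ be flat, with $h_lv=0$ for all $l\notin S$. Up to replacing $\delta/\sqrt n$ by $2\delta/\sqrt n$, we may take $\zeta$ in a fixed grid whose size depends only on $\delta$. Then $\sum_j|v_j-\zeta|\leq C\sqrt{\delta n}$. Round the real and imaginary parts of the numbers $\sqrt n(v_j-\zeta)/\varepsilon$ to neighboring integers, independently and without bias. This produces $y=\zeta\one+\varepsilon k/\sqrt n$, where $k$ has Gaussian integer entries and $\|y-v\|\leq2\varepsilon$. By Markov's inequality, some outcome of the rounding satisfies
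\[
\sum_j|k_j|\leq C\sqrt\delta\,n/\varepsilon\qquad\text{and}\qquad\sum_{l\in\mathcal R}|h_ly|^2\leq3\varepsilon^2/c_1^2.
\]
Choose $\varepsilon\leq1/4$ such that $3\varepsilon^2\leq c_1^2c_2$. Then choose $\delta$ so small that there are at most $Ce^{c_2n/2}$ possible vectors $y$. The union bound and \eqref{eq:net} prove the claim.

Let $v$ be a unit vector which is not flat. The vector $v-wv_i\one$ has norm at most $1+\sigma$, and at least $\delta n$ of its coordinates have modulus at least $\delta/\sqrt n$. The Kolmogorov--Rogozin inequality \cite{Ro} states that if $N$ independent real variables give mass at most $1-c$ to every interval of length $r$, then their sum gives mass at most $C/\sqrt N$ to every such interval. We apply it to the real or the imaginary part of \eqref{eq:form}, with $r=c/\sqrt n$. For $Y:=\sqrt n\,h_iv$ and all $r'>0$, we get
\[
\P(|Y|\leq r')\leq C(r'+n^{-1/2}).
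\]
Also $\mathrm{Var}(Y)\leq C$. We use the last display if $|\E Y|\leq t^{-1/4}$, and Chebyshev's inequality otherwise. In both cases,
\begin{equation}\label{eq:rel}
\P\big(|h_iv|^2\leq2t\,\E|h_iv|^2\big)\leq C(t^{1/4}+n^{-1/2}).
\end{equation}

Finally, $\det H$ is the product of $h_i$ with a vector of cofactors. This vector is independent of $h_i$ and is annihilated by the other rows. Hence $Z_{S\setminus\{i\}}/Z_S$ is an average of ratios $|h_iv|^2/\E|h_iv|^2$ over unit vectors $v$ which are not flat, with weights that do not depend on $h_i$. If the average is at most $t$, then ratios of total weight at least $1/2$ are at most $2t$. Markov's inequality and \eqref{eq:rel} conclude the proof.
\end{proof}

\end{document}
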